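\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\oG}{\overline{G}}
\newcommand{\oT}{\overline{T}}
\newcommand{\dG}{\overline{G}^{\vee}}
\newcommand{\dT}{\overline{T}^{\vee}}
\newcommand{\dB}{\overline{B}^{\vee}}
\def\Hom{{\rm Hom}}
\def\Ad{{\rm Ad}}
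\def\Exp{{\rm Exp}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Sp{{\rm Sp}}
\def\Mp{{\rm Mp}}

\title[The modular unramified correspondence]{The Modular Unramified Langlands Correspondence\\ for Brylinski-Deligne covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible unramified genuine representations of a tame Brylinski-Deligne cover of a split $p$-adic group, over every algebraically closed field of characteristic $\ell\neq p$. The Satake parameter no longer determines the representation, and the missing invariant is a nilpotent element for the dual group. When $\ell$ is good, the representations with a given Satake parameter correspond to the open orbits on a nilpotent cone. When $\ell$ is bad, further orbits can occur, and we characterise them. Finally, we determine exactly when the correspondence known for complex coefficients remains a bijection.
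\end{abstract}

\maketitle

\section{\bf Introduction}

Unramified representations are the first test of any proposed L-group, since they occur at almost all places of an automorphic representation. Congruences between automorphic forms lead one to consider them over fields of positive characteristic as well. This paper establishes the local Langlands correspondence (LLC) for them in that setting, for covering groups.

\subsection{\bf Complex coefficients}
Let $G$ be a split connected reductive group over a nonarchimedean local field $F$, whose residue field has $q$ elements and characteristic $p$. Let $\oG$ be a Brylinski-Deligne (BD) cover \cite{BD} of degree $n$ prime to $p$, with a splitting $s$ over $K=G(\cO)$. A representation is {\em unramified} if it has a nonzero $s(K)$-fixed vector.

Gan and Gao \cite[\S 9]{GG} showed that the irreducible unramified genuine complex representations of $\oG$ are in bijection with the Weyl orbits of $s$-unramified splittings of the L-group ${^L}\oT$ of the covering torus. Their proof uses the Satake isomorphism of McNamara \cite{Mc}, W.W. Li \cite{Li} and Weissman \cite{W}. The last two works also treat non-split unramified groups.

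\subsection{\bf Modular coefficients}
Now replace $\C$ by an algebraically closed field $k$ of characteristic $\ell\neq p$. The bijection can then fail. For $\GL_2(F)$ with $\ell$ odd and $q\equiv-1 \bmod \ell$, the trivial character and the unramified quadratic character have the same Hecke eigenvalues.

For $\GL_r(F)$ and its inner forms, M\'inguez and S\'echerre \cite{MS} showed that the irreducible unramified representations are those irreducibly induced from unramified characters of Levi subgroups. For related work on complex affine Hecke algebras at roots of unity, see Grojnowski \cite{Gr} and Xi \cite{Xi}. We know of no earlier classification valid for all $\ell\ne p$ in other types, even when $n=1$.

\subsection{\bf Enhanced parameters}\label{SS:enh}
Let $\dG\supset\dB\supset\dT$ be the {\em complex} dual group of $\oG$, with its Borel subgroup and maximal torus. Write $L$ for the character lattice of $\dT$, $W$ for the Weyl group, $\fg$ for ${\rm Lie}\,\dG$, and $\fn$ for the nilradical of ${\rm Lie}\,\dB$. As explained in \S\ref{S:tame}, the unramified parameters of $\oT$ over $k$ can be identified with the homomorphisms $t:L\to k^\times$. Each of them gives a principal series representation $I(t)$.

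The subgroup of $k^\times$ generated by $t(L)$ and $q$ is finitely generated and depends only on $Wt$. We embed it in $\C^\times$, and obtain $\dot t\in\dT$ and $\dot q\in\C^\times$. The following notions do not depend on the embedding.
\vskip 5pt

\begin{itemize}
\item Let $Z_t$ be the centraliser of $\dot t$ in $\dG$. It has finitely many orbits on
\[ \cN_t=\{x\in\fg:\ x \text{ is nilpotent and } \Ad(\dot t)x=\dot q x\}. \]
An {\em enhanced parameter} is a class $[t,x]$ with $x\in\cN_t$. Here $[t,x]=[t',x']$ if $t'\in Wt$ and the pairs $(\dot t,x)$, $(\dot t',x')$ are $\dG$-conjugate.
\vskip 5pt

\item Let $\fn_t=\fn\cap\cN_t$, a vector space. Call $x\in\fn_t$ {\em generic} if its $Z_t^\circ$-orbit meets $\fn_t$ in a dense subset. For such $x$, put $\bp(t)=[t,x]$.
\vskip 5pt

\item Let $\cB^t$ be the fixed locus of $\dot t$ on $\cB=\dG/\dB$. Its connected components are the sets $C=Z_t^\circ w\dB/\dB$ with $w\in W$. We say that $C$ and its subsets have {\em weight} $t_C=w^{-1}t$.
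\vskip 5pt

\item Let $\cB^t_x=\{g\dB\in\cB^t: x\in\Ad(g)\fn\}$. The stabiliser $S_x$ of $x$ in $Z_t^\circ$ permutes the connected components of $\cB_x^t$. Call a component {\em visible} if the cardinality of its $S_x$-orbit is nonzero in $k$. Let $E[t,x]\subset Wt$ be the set of weights of the visible components.
\end{itemize}
\vskip 5pt

\noindent{\bf Definition:} An enhanced parameter $[t,x]$ is {\em $k$-maximal} if $\bp(t')=[t,x]$ for all $t'\in E[t,x]$. It is {\em open} if $Z_t\cdot x$ is open in $\cN_t$.

\subsection{\bf Results of this paper}
Throughout, $\ell\neq p$ is arbitrary, and $\ell=0$ is allowed.

\begin{thm}\label{T:main}
(i) There is a unique bijection
\[ \{\text{$k$-maximal enhanced parameters}\} \]
\[ \updownarrow \]
\[ \{\text{irreducible unramified genuine $k$-representations of $\oG$}\}, \]
written $[t,x]\mapsto\pi[t,x]$, such that $\pi[t,x]$ embeds in $I(t')$ if and only if $t'\in E[t,x]$. The $s(K)$-fixed vectors of $\pi[t,x]$ form a line.
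\vskip 5pt

(ii) Open parameters are $k$-maximal. The converse holds if $\ell=0$, if $\ell$ is good for $\dG$, or if $q=1$ in $k$.
\vskip 5pt

(iii) The converse fails if $\dG=G_2$, $\ell=3$ and $q\equiv -1\bmod 3$.
\end{thm}

When $\ell=2$, one has $q=1$ in $k$. So ``$k$-maximal'' simply means ``open'', unless $\ell=3$ and $\dG$ has an exceptional factor, or $\ell=5$ and it has a factor $E_8$.

The {\em Satake parameter} of $\pi[t,x]$ is the orbit $Wt$. Our second result says exactly when the theorem of Gan and Gao survives unchanged.

\begin{thm}\label{T:bij}
Let $m\le\infty$ be the order of $q$ in $k^\times$. Every orbit $Wt$ is a Satake parameter. The Satake parameter determines the representation if and only if one of the following holds:
\begin{itemize}
\item[(a)] $m=1$;
\item[(b)] every almost simple normal subgroup of $\dG$ whose Weyl group has a degree divisible by $m$ is isomorphic to $\PGL_m$.
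\end{itemize}
\end{thm}

For $k=\C$, condition (b) is vacuous, and we recover the bijection of \cite{GG}. We do not treat $\ell=p$ or non-split groups.

\subsection{\bf The method}
In \S\ref{S:univ}, we reduce the problem to a preorder on $Wt$ defined by Demazure-Lusztig operators \cite{Lu}. This adapts to $k$ the Iwahori-Hecke computations of Casselman \cite{Ca}, Savin \cite{Sa} and McNamara \cite{Mc}. In \S\ref{S:exp}, we compute the preorder from the K-theoretic realisation of these operators due to Kazhdan-Lusztig \cite{KL} and Ginzburg \cite{CG}. Their classification of simple modules is unavailable over $k$. We use instead Euler characteristics of coherent sheaves on generic fibres, an invariant studied in \cite{ELW}, which we evaluate using De Concini-Lusztig-Procesi \cite{DLP}. In characteristic zero, the role of the open orbit is known from work of Barbasch-Moy \cite{BM} and Reeder \cite{Re}.

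\section{\bf Tame Covers}\label{S:tame}

We fix an injective character $\epsilon:\mu_n\to k^\times$. This loses nothing, since a non-injective character comes from a BD cover of smaller degree. All representations are smooth and genuine, i.e. $\mu_n$ acts by $\epsilon$. We also fix $q^{1/2}\in k$ and a uniformizer $\varpi$.

\subsection{\bf Structure of the cover}
Let $B=TU$ be a Borel subgroup of $G$, with cocharacter lattice $Y$ and simple roots $\Delta$, and fix a pinning compatible with $K$. Let $Q$ be the quadratic form of the cover and $B_Q$ its bilinear form. The root datum of $\dG$ has character lattice
\[ L=Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subset n\Z\} \]
and simple roots $\beta_\alpha=n_\alpha\alpha^\vee$, where $\alpha\in\Delta$ and $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$.

We recall some facts from \cite[\S\S 2--3]{GG}. Unipotent elements lift canonically and equivariantly to $\oG$, and we write $x_\alpha(a)$ for the lifted root elements. Put
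\[ \tilde w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a),\qquad \tilde w_\alpha=\tilde w_\alpha(1),\qquad h_\alpha(a)=\tilde w_\alpha(a)\tilde w_\alpha^{-1}. \]
Then, for $z\in\oT$,
\begin{equation}\label{E:rel}
h_\alpha(a)h_\alpha(b)=(a,b)_n^{Q(\alpha^\vee)}h_\alpha(ab),\qquad \tilde w_\alpha z\tilde w_\alpha^{-1}=z\, h_\alpha(\alpha(z)^{-1}).
\end{equation}
Lifts of $y(a)$ and $y'(b)$ have commutator $(a,b)_n^{B_Q(y,y')}$. The center $Z(\oT)$ is generated by the lifts of the $y(a)$ with $y\in L$.

We identify $K$ and its subgroups with their images under $s$. Since $p\nmid n$, a pro-$p$ subgroup of $G$ has only one lift. In particular $x_\alpha(\cO)\subset K$. Put $T_0=T\cap K$ and $U_0=U\cap K$. By the commutator formula, the centraliser of $T_0$ in $\oT$ is the abelian group $Z(\oT)T_0$.

\subsection{\bf Unramified parameters}
The group $\tilde L=Z(\oT)T_0/T_0$ is an abelian extension of $L$ by $\mu_n$. By \cite[\S\S 8--9]{GG}, its genuine characters are the $s$-unramified splittings of ${^L}\oT$. That identification uses only $\epsilon$ and the divisibility of $\C^\times$, so it applies with $k^\times$ in place of $\C^\times$. These characters are the $k$-points of
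\[ \cA=k[\tilde L]/(\zeta-\epsilon(\zeta):\zeta\in\mu_n). \]

The $\beta_\alpha$ are linearly independent. Hence there is a genuine character $\chi_0$ of $\tilde L$ which is trivial on $h_\alpha(\varpi^{n_\alpha})$ for all $\alpha\in\Delta$. We identify $\cA$ with $k[L]$ by sending a lift $\tilde y$ of $y(\varpi)$ to $\chi_0(\tilde y)e^y$. By (\ref{E:rel}), $h_\alpha(\varpi^{jn_\alpha})$ becomes $e^{j\beta_\alpha}$, and conjugation by $\tilde w_\alpha$ becomes the reflection $w_\alpha$. Unramified parameters thus become homomorphisms $t:L\to k^\times$. Changing $\chi_0$ multiplies them by a homomorphism trivial on the roots, which does not affect the varieties of \S\ref{SS:enh}.

Let $i(t)$ be induced from $t$, from $Z(\oT)T_0$ to $\oT$. Let $I(t)$ be its normalised parabolic induction to $\oG$. Then $I(t)^K\cong i(t)^{T_0}$ is a line. We denote by
\[ X_t\subset I(t) \]
the subrepresentation generated by this line.

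\section{\bf The Universal Unramified Module}\label{S:univ}

Let $\cM$ be compactly induced from the character $\epsilon\otimes 1$ of $\mu_n\times K$, with generator $v_0$. For a representation $X$, let $r(X)=X_U\otimes\delta_B^{-1/2}$, and let $r^0(X)$ be the $\cA$-module $r(X)^{T_0}$. We write $\bar v$ for the image of $v\in X$ in $X_U$.

By the Iwasawa decomposition, $r(\cM)$ is compactly induced from $\mu_n\times T_0$. It is therefore a direct sum of $T_0$-eigenspaces, and $r^0(\cM)=\cA\bar v_0\cong\cA$. So for each quotient $X$ of $\cM$, one has $r^0(X)=\cA/J(X)$ for an ideal $J(X)$. By Frobenius reciprocity, the following are equivalent:
\begin{equation}\label{E:frob}
J(X) \text{ vanishes at } t;\qquad \Hom_{\oG}(X,I(t))\ne0;\qquad X_t \text{ is a quotient of } X.
\end{equation}

\subsection{\bf Iwahori-fixed vectors}
Let $\mathcal I\subset K$ be the Iwahori subgroup containing $U_0$, and $\mathcal I_+$ its pro-$p$ radical.

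\begin{lemma}\label{L:jac}
(i) For every representation $X$, the map $X^{\mathcal I_+}\to X_U$ is injective.

(ii) The map $\cM^{\mathcal I}\to r^0(\cM)=\cA$ is bijective.
\end{lemma}

\begin{proof}
Let $z\in Z(\oT)$ lift $y(\varpi)$, with $y\in L$ dominant. On $X^{\mathcal I_+}$, consider
\[ \Theta_z=[\mathcal I_+z\mathcal I_+]=\sum_{u\in U_0/zU_0z^{-1}}uz. \]
A reduced decomposition in the extended affine Weyl group expresses $\Theta_z$ as a product of an element normalising $\mathcal I_+$ and operators $\theta=[\mathcal I_+\nu\mathcal I_+]$, where $\nu$ lifts a simple affine reflection. The rank one Bruhat decomposition gives $\theta^2=q\nu^2+c\theta=q\nu^2+\theta c'$, with $c,c'\in k[\mu_n\times T_0]$. As $q\neq0$ in $k$, the operator $\Theta_z$ is invertible.

Take $y$ strictly dominant. If $v\in X^{\mathcal I_+}$ and $\bar v=0$, the average of $v$ over $z^{-j}U_0z^j$ vanishes for large $j$. Then $\Theta_{z^j}v=0$, so $v=0$. This proves (i).

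For any dominant $y$, the operator $\Theta_z$ commutes with $T_0$, so it is invertible on $\cM^{\mathcal I}$. It induces multiplication by $\delta_B(z)^{-1/2}z$ on $\cA$. Dominant elements generate $L$, so the image of $\cM^{\mathcal I}$ is an ideal. It contains $1$, which proves (ii).
\end{proof}

\subsection{\bf Demazure-Lusztig operators}
The double cosets of $\mathcal I$ in $K$ give operators $T_w$, for $w\in W$, on $\cM^{\mathcal I}=\cA$. They satisfy the relations of the finite Hecke algebra. Write $T_\alpha=T_{w_\alpha}$.

\begin{lemma}\label{L:DL}
For $\alpha\in\Delta$, $\beta=\beta_\alpha$ and $f\in\cA$,
\[ T_\alpha f=q\,w_\alpha f+(q-1)\frac{f-w_\alpha f}{1-e^{-\beta}}=qf-(e^\beta-q)\frac{f-w_\alpha f}{e^{\beta}-1}. \]
\end{lemma}

\begin{proof}
The normalised Jacquet module of $\cM$ for the parabolic subgroup attached to $\alpha$ is the universal module of its Levi subgroup. The projection onto it commutes with $T_\alpha$. So we may assume $\Delta=\{\alpha\}$.

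Let $z$ lift $y(\varpi)$, with $y\in L$ and $d=\langle\alpha,y\rangle\ge0$. The vector $v=\sum_{a\in\cO/\varpi^d}x_\alpha(a)zv_0$ corresponds to $q^{d/2}z\in\cA$. With $z'=\tilde w_\alpha z\tilde w_\alpha^{-1}$, we have in $\cM_U$
\[ \overline{T_\alpha v}=q\,\overline{\tilde w_\alpha v}=q\,z'\sum_{b\in\varpi^{-d}\cO/\cO}\overline{x_{-\alpha}(b)v_0}. \]
For $b\notin\cO$, the identity $x_{-\alpha}(b)=x_\alpha(b^{-1})h_\alpha(-b^{-1})\tilde w_\alpha x_\alpha(b^{-1})$ shows that the summand is $h_\alpha(-b^{-1})\bar v_0$. Write $-b^{-1}=\varpi^ju$ with $u\in\cO^\times$. Since $h_\alpha(u)\in K$, the summand equals
\[ \epsilon\big((\varpi^j,u)_n\big)^{-Q(\alpha^\vee)}h_\alpha(\varpi^j)\bar v_0. \]
For fixed $j$, these terms add up to $(q-1)q^{j-1}h_\alpha(\varpi^j)\bar v_0$ if $n_\alpha\mid j$, and to $0$ otherwise. Now $\delta_B^{1/2}(h_\alpha(\varpi^j))=q^{-j}$ and $\delta_B^{1/2}(z')=q^{d/2}$. Hence, in $\cA$,
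\[ T_\alpha z=z'\Big(q+(q-1)\sum_{i=1}^{d/n_\alpha}e^{i\beta}\Big). \]
This is the asserted formula for monomials with $d\ge0$. These monomials and their images under $T_\alpha$ span $\cA$. Both $T_\alpha$ and the operator in the statement satisfy $(T-q)(T+1)=0$, so they agree everywhere.
\end{proof}

\subsection{\bf A preorder}
Let $\cH\subset{\rm End}_k(\cA)$ be the algebra generated by $\cA$ and the $T_\alpha$. Put
\[ J_t=\{f\in\cA:(hf)(t)=0\text{ for all }h\in\cH\}, \]
and let $\Exp(t)$ be the zero set of this ideal. Since $\cH$ commutes with $\cA^W$, one has $t\in\Exp(t)\subset Wt$. We write $t\preceq t'$ if $t'\in\Exp(t)$. We call $t$ {\em maximal} if $t\preceq t'$ implies $t'\preceq t$.

\begin{prop}\label{P:order}
(i) One has $t\preceq t'$ if and only if $X_{t'}$ is a quotient of $X_t$. In particular, $\preceq$ is a preorder.
\vskip 5pt

(ii) The irreducible unramified representations are the $X_t$ with $t$ maximal. For such $t$, the following are equivalent: $X_t$ embeds in $I(t')$; $X_t\cong X_{t'}$; $t'\in\Exp(t)$.
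\end{prop}

\begin{proof}
By (\ref{E:frob}), part (i) will follow from $J(X_t)=J_t$. Let $f\in\cA=\cM^{\mathcal I}$ have image $\phi_f\in X_t$. By Lemma \ref{L:jac}(i), $f\in J(X_t)$ if and only if $\phi_f=0$. So $J(X_t)$ is $\cH$-stable. It vanishes at $t$, and hence lies in $J_t$. Conversely, if $\tilde w\in K$ represents $w$, then
\[ q^{{\rm length}(w)}\phi_f(\tilde w)=(T_w\phi_f)(1)=(T_wf)(t)\,\phi_1(1). \]
If $f\in J_t$, then $\phi_f$ vanishes on every $\overline B\tilde w\mathcal I$, so $\phi_f=0$.

An irreducible unramified $\pi$ is a quotient of $\cM$, and $r^0(\pi)\neq0$ by Lemma \ref{L:jac}(i). So $J(\pi)$ vanishes at some $t$, and $\pi\cong X_t$ by (\ref{E:frob}). By (i), this $t$ is maximal. Conversely, let $t$ be maximal. The cyclic representation $X_t$ has an irreducible quotient, which is unramified and hence of the form $X_{t'}$. Then $t'\preceq t$, so $X_t$ is a quotient of $X_{t'}$ and is irreducible. The last assertion follows from (\ref{E:frob}).
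\end{proof}

\subsection{\bf Running example}
Let $G=\SL_2(F)$ and $Q(\alpha^\vee)=1$. Then $\dG$ is $\PGL_2$ for odd $n$, and $\SL_2$ for even $n$. Suppose that $q=-1\ne1$ in $k$ and that $t(\beta_\alpha)=-1$. By Lemma \ref{L:DL}, the maximal ideals of $t$ and of $w_\alpha t$ are $\cH$-stable. So $X_t$ and $X_{w_\alpha t}$ are irreducible. They are isomorphic exactly when $w_\alpha t=t$, that is, when $n$ is odd.

\section{\bf Nilpotent Varieties}\label{S:nil}

In this section and the next, all varieties are over $\C$.

\subsection{\bf Orbits}\label{SS:orbits}
Let $\fg_t$ be the $\dot q$-eigenspace of $\Ad(\dot t)$. For $x\in\fg_t$, one has $[\fg,x]\cap\fg_t=[{\rm Lie}\,Z_t,x]$. So each irreducible component of $(\dG\cdot x)\cap\fg_t$ is a $Z_t^\circ$-orbit; cf. \cite{Vi}. This gives the finiteness stated in \S\ref{SS:enh}. We put $\dim[t,x]=\dim Z_t^\circ\cdot x$.

For a component $C$ of $\cB^t$, consider the proper $Z_t^\circ$-equivariant map
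\[ \mu_C:\{(x,g\dB)\in\cN_t\times C:\ x\in\Ad(g)\fn\}\longrightarrow\cN_t. \]
Its fibre at $x$ is $\cB_x^t\cap C$. If $w\dB\in C$, its image is the closed irreducible set $\cN_C=Z_t^\circ\cdot\Ad(w)\fn_{t_C}$. The dense orbit of $\cN_C$ represents $\bp(t_C)$. Hence
\begin{equation}\label{E:dim}
x\in\cN_C\ \Longrightarrow\ [t,x]=\bp(t_C)\ \text{ or }\ \dim[t,x]<\dim\bp(t_C).
\end{equation}

By the graded Jacobson-Morozov theorem, each $x\in\cN_t$ lies in an $\mathfrak{sl}_2$-triple whose cocharacter $h$ takes values in $Z_t^\circ$. (For $x=0$, take $h$ trivial.) The associated parabolic subgroup $P_h\subset\dG$ contains the stabiliser of $x$. Call $(t,x)$ {\em adapted} if $h$ can be chosen to be a dominant cocharacter of $\dT$. Conjugating first by $Z_t^\circ$ and then by $W$, we see that every enhanced parameter has an adapted representative. An adapted pair has $x\in\fn_t$, so the $\cN_C$ cover $\cN_t$.

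\subsection{\bf An index}
Let $f:V\to S$ be proper, with $S$ smooth and irreducible. Let $d(V/S)\ge0$ be the greatest common divisor of the ranks of the classes $Rf_*\cF$, for $\cF$ coherent on $V$. These ranks are Euler characteristics on the generic fibre. For any morphism $S'\to S$ with $S'$ smooth and irreducible,
\begin{equation}\label{E:bc}
d(V\times_SS'/S')\ \text{ divides }\ d(V/S).
\end{equation}
Indeed, the direct image of $\sum_i(-1)^i{\rm Tor}_i^{\cO_S}(\cF,\cO_{S'})$ is the pullback of the class $Rf_*\cF$, and so has the same rank.

For $x\in\cN_t$ with $Z_t^\circ$-orbit $O$, put
\[ c_C(t)=d\big(\mu_C^{-1}(\fn_t)/\fn_t\big),\qquad d_C(x)=d\big(\mu_C^{-1}(O)/O\big). \]

\begin{lemma}\label{L:div}
(i) If $x$ is generic in $\fn_t$, then $c_C(t)$ divides $d_C(x)$.

(ii) If $(t,x)$ is adapted, then $d_C(x)$ divides $c_C(t)$.
\end{lemma}

\begin{proof}
For (i), apply (\ref{E:bc}) to the inclusion in $O$ of $O\cap\fn_t$, which is open and dense in $\fn_t$.

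For (ii), the parabolic subgroup $P=P_h\cap Z_t^\circ$ of $Z_t^\circ$ contains $S_x$. Since $h$ is dominant, $P\cdot x\subset\fn_t$. Compose $O\to Z_t^\circ/P$ with a section of $Z_t^\circ\to Z_t^\circ/P$ over the big cell. We obtain a morphism $g:O'\to Z_t^\circ$ on a dense open $O'\subset O$, such that $\Ad(g(x'))^{-1}x'\in\fn_t$ for $x'\in O'$. This defines a morphism $O'\to\fn_t$. By equivariance, the pullback of $\mu_C^{-1}(\fn_t)$ along it is isomorphic to $\mu_C^{-1}(O')$. Now apply (\ref{E:bc}).
\end{proof}

\subsection{\bf Computing the index}
Let $\cB_x\subset\cB$ be the Springer fibre of $x$. We use two results of \cite[Prop. 3.2 and Thm. 3.9]{DLP}:
\begin{itemize}
\item $\cB_x$ meets each $P_h$-orbit of $\cB$ in a smooth variety;
\item if $g$ is semisimple and $\Ad(g)x\in\C^\times x$, then the fixed locus of $g$ on $\cB_x$ has no odd homology, and its even homology is spanned by algebraic cycles.
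\end{itemize}

\begin{prop}\label{P:index}
The integer $d_C(x)$ is the greatest common divisor of the cardinalities of the $S_x$-orbits on $\pi_0(\cB_x^t\cap C)$. Consequently,
\[ E[t,x]=\{t_C:\ d_C(x)\neq0\text{ in }k\}. \]
\end{prop}

\begin{proof}
Put $V=\cB_x^t\cap C$. The map $\mu_C^{-1}(O)=Z_t^\circ\times^{S_x}V\to O$ factors through $Z_t^\circ\times^{S_x}\pi_0(V)$. The components of the latter are \'etale covers of $O$, whose degrees are the cardinalities in question. So their greatest common divisor divides $d_C(x)$.

For the converse, define a {\em piece} to be a connected component of the intersection of $V$ with a $P_h$-orbit. The group $S_x$ permutes the pieces. They can be ordered so that the successive unions are closed. They are smooth, being components of the fixed locus of a diagonalisable group on a smooth variety.

As $c\to0$, $h(c)$ contracts each piece onto a connected component $V_0$ of the fixed locus $V^h$. By Bia\l ynicki-Birula's theorem, $V_0$ is smooth and the piece is a bundle of affine spaces over it. Moreover, $V_0$ is a component of the fixed locus of $\dot t\,h(c)$ on $\cB_x$, for general $c$. So $V_0$ is projective with algebraic cohomology, and $\chi(V_0,\cO_{V_0})=1$.

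It follows that the pieces have no odd cohomology with compact support. Hence $\dim H^0_c$ is additive over the pieces, and each connected component of $V$ contains exactly one compact piece. A compact piece coincides with its $V_0$.

Now take an $S_x$-orbit of $j$ components of $V$, and let $V'$ be the union of their compact pieces. The structure sheaf of $Z_t^\circ\times^{S_x}V'$ has direct image of rank $\chi(V',\cO_{V'})=j$. So $d_C(x)$ divides $j$.
\end{proof}

\begin{lemma}\label{L:good}
If $\ell=0$ or $\ell$ is good for $\dG$, every component of $\cB^t_x$ is visible.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Since the center acts trivially, we may also assume that $\dG$ is adjoint. It suffices to show that $\pi_0(S_x)$ has order prime to $\ell$, that is, that each $u\in S_x$ of $\ell$-power order lies in $S_x^\circ$.

Choose a maximal torus of $Z_t^\circ$ containing $u$. Let $R$ be its set of roots in $\fg$, and $R'$ the closed subsystem of roots trivial on $u$. The common kernel $D$ of the roots in $R'$ has character group $\Z R/\Z R'$. This group has no $\ell$-torsion, because $\ell$ is good \cite[I.4.3]{SS}. Hence $u\in D^\circ$. Finally, $D$ acts trivially on $\fg^u$, which contains $x$. So $D^\circ\subset S_x^\circ$.
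\end{proof}

\subsection{\bf Running example}
In our example, $Z_t^\circ=\dT$, and $\cN_t$ is the union of the two root lines. For $\dG=\SL_2$ one has $Z_t=\dT$, and there are two open orbits. For $\dG=\PGL_2$, the group $Z_t$ exchanges the lines, and there is one. This matches the count of representations.

\section{\bf The Exponents}\label{S:exp}

We now relate the preorder of \S\ref{S:univ} to the varieties of \S\ref{S:nil}.

\begin{prop}\label{P:key}
For every $t$, one has $\Exp(t)=\{t_C:\ c_C(t)\neq0\text{ in }k\}$.
\end{prop}

The proof occupies this section. By Lemma \ref{L:DL}, the statement involves only $q$ and the root datum of $\dG$.

\subsection{\bf A reduction}
Choose an isogeny onto $\dG$ from a group with simply-connected derived group, and let $L'\supset L$ be its character lattice. Extend $t$ to $\tilde t:L'\to k^\times$. The ideal $J_t$ is defined by the conditions $(T_wf)(t)=0$, and likewise for $J_{\tilde t}$. Hence $k[L]/J_t\to k[L']/J_{\tilde t}$ is an injection of finite dimensional algebras. So $\Exp(\tilde t)$ maps onto $\Exp(t)$.

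The components $C$ and the integers $c_C$ are the same for $t$ and $\tilde t$, and $\tilde t_C$ restricts to $t_C$. We may therefore assume that $\dG$ has simply-connected derived group.

\subsection{\bf Equivariant K-theory}
Let $\T=\dT\times\C^\times$ act on $\fg$ by $(g,c)x=c^{-1}\Ad(g)x$, and on $\cB$ through $\dT$. Its representation ring is $R(\T)=\Z[\bq^{\pm1}][L]$. Let $\cL_y$ be the homogeneous line bundle on $\cB$ whose fibre at $w\dB$ has weight $wy$. Put
\[ \cZ=\{(x,g\dB)\in\fn\times\cB:\ x\in\Ad(g)\fn\}, \]
with projection ${\rm pr}:\cZ\to\fn$. Write $K^\T$ for the Grothendieck group of equivariant coherent sheaves. Each $\cF\in K^\T(\cZ)$ defines a $\Z[\bq^{\pm1}]$-linear operator on $K^\T(\fn)=R(\T)$ by
\begin{equation}\label{E:conv}
e^y\longmapsto {\rm pr}_*(\cF\otimes\cL_y).
\end{equation}

The Steinberg variety is $\dG\times^{\dB}\cZ$. Thus $K^\T(\cZ)$ is its $\dG\times\C^\times$-equivariant convolution algebra, and (\ref{E:conv}) is the convolution action on the K-group of the Springer resolution. By \cite[Thm. 3.5]{KL} (see also \cite[Thm. 7.2.5 and \S 7.6]{CG}), this algebra is generated by the equivariant line bundles on the diagonal and on the components attached to simple reflections.

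The diagonal gives the multiplication operators. The component of $\cZ$ attached to $\beta=\beta_\alpha$ is the product of $\mathbb P^1$ with the hyperplane of $\fn$ omitting the root $\beta$. By the fixed point formula, its structure sheaf acts by
\[ E_\beta f=(1-\bq e^{-\beta})\frac{f-e^\beta w_\alpha f}{1-e^\beta}. \]
Other line bundles on it give $E_\beta$ multiplied by monomials on both sides. If $\omega\in L$ pairs to $1$ with $\beta^\vee$, then at $\bq=q$ one has $T_\alpha-q=e^{\beta-\omega}E_\beta e^\omega$. So the operators (\ref{E:conv}), specialised at $\bq=q$, span $\cH$.

Let $a:R(\T)\to k$ be evaluation at $(t,q)$. Define linear forms on $\cA$ by
\[ \lambda_\cF(e^y)=a\big({\rm pr}_*(\cF\otimes\cL_y)\big). \]
We have shown that the $\lambda_\cF$ span the dual of $\cA/J_t$.

\subsection{\bf Localisation}
Let $D\subset\T$ be the closed subgroup generated by $(\dot t,\dot q)$. A character $\chi$ of $\T$ is trivial on $D$ if and only if $a(\chi)=1$. The fixed loci are
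\[ \fn^D=\fn_t,\qquad \cZ^D=\bigsqcup_C\mu_C^{-1}(\fn_t). \]

Let $\cZ_w\subset\cZ$ be the preimage of the Bruhat cell of $w$. It is $\T$-isomorphic to a linear representation, namely the product of that cell with $\fn\cap\Ad(w)\fn$. So $\cZ_w^D$ is a linear subspace. Let $\cF_w$ be the structure sheaf of its closure in $\cZ$, and put $\lambda_w=\lambda_{\cF_w}$.

The restriction of $\cF_w$ to $K^\T(\cZ_w)=R(\T)$ is a product of factors $1-\chi$, with $\chi$ nontrivial on $D$. Its image under $a$ is therefore nonzero. By the localisation sequence and induction on the Bruhat order, the $\lambda_w$ span the same space as all the $\lambda_\cF$.

We now compute $\lambda_w$. Let $C$ contain $w\dB$, and let $P_w(y)\in\Z$ be the rank of the direct image of $\cF_w\otimes\cL_y$ on $\fn_t$. The group $D$ acts on this sheaf by the character $wy$. So the direct image in $K^\T(\fn_t)=R(\T)$ is a combination of characters which agree with $wy$ on $D$, with coefficients adding up to $P_w(y)$. Pushing forward to $\fn$, we obtain
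\[ \lambda_w(e^y)=t_C(y)\,P_w(y)\prod_{\beta>0,\ t(\beta)\ne q}\big(1-q\,t(\beta)^{-1}\big). \]
The product is a nonzero constant. The function $P_w$ is polynomial on $L$, being an Euler characteristic on the generic fibre. So it is killed by all sufficiently long products of difference operators. This means that $\lambda_w$ vanishes on a power of the maximal ideal of $t_C$.

It follows that $\Exp(t)$ consists of those $t_C$ for which some $P_w(y)$ with $w\dB\in C$ is nonzero in $k$. All these integers are multiples of $c_C(t)$. On the other hand, the affine spaces $\cZ_w^D$ with $w\dB\in C$ pave $\mu_C^{-1}(\fn_t)$, so the corresponding $\cF_w$ generate its non-equivariant Grothendieck group. Hence $c_C(t)$ is the greatest common divisor of the $P_w(0)$. This proves Proposition \ref{P:key}. \qed

\section{\bf LLC for Unramified Representations}

\subsection{\bf The bijection}
We prove Theorem \ref{T:main}(i). Lemma \ref{L:div} and Propositions \ref{P:index} and \ref{P:key} give:
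\begin{itemize}
\item[(A)] $E(\bp(t))\subset\Exp(t)$ for every $t$;
\item[(B)] $\Exp(t)\subset E[t,x]$ if $(t,x)$ is adapted.
\end{itemize}
If $c_C(t)\neq0$, then $\fn_t\subset\cN_C$. So (\ref{E:dim}) gives:
\begin{itemize}
\item[(C)] if $t\preceq t'$, then $\bp(t)=\bp(t')$ or $\dim\bp(t)<\dim\bp(t')$.
\end{itemize}
\vskip 5pt

Let $t$ be maximal. By (C), $\bp(t')=\bp(t)$ for all $t'\in\Exp(t)$. By Proposition \ref{P:order}, the parameter $\bp(t)$ thus depends only on the isomorphism class of $X_t$. It is $k$-maximal by (A).

Let $(t_1,x_1)$ be an adapted representative of $\bp(t)$. By (B) and (A),
\[ t_1\in\Exp(t_1)\subset E(\bp(t))\subset\Exp(t). \]
Since $t$ is maximal, $\Exp(t_1)=\Exp(t)$, and so $\Exp(t)=E(\bp(t))$. By Proposition \ref{P:order}(ii), this proves the embedding criterion of the theorem. It also shows that $X_t\mapsto\bp(t)$ is injective.

Conversely, let $[t,x]$ be $k$-maximal, with $(t,x)$ adapted. Choose a maximal $t'$ in the finite set $\Exp(t)$. Then $t'\in E[t,x]$ by (B), so $\bp(t')=[t,x]$. This proves surjectivity.

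Finally, $I(t')^K$ is a line. So $I(t')$ has at most one irreducible unramified subrepresentation. This gives the uniqueness of the bijection and the statement on fixed vectors. \qed

\subsection{\bf Open parameters}
We prove Theorem \ref{T:main}(ii). If $[t,x]$ is open, then $Z_t^\circ\cdot x$ is dense in every $\cN_C$ containing $x$. So $[t,x]$ is $k$-maximal.

If $[t,x]$ is not open, then $x$ lies in the closure of a $Z_t^\circ$-orbit of larger dimension. That orbit lies in some $\cN_C$. Then $\cB^t_x$ meets $C$, and $\bp(t_C)\ne[t,x]$. If $\ell$ is zero or good, Lemma \ref{L:good} gives $t_C\in E[t,x]$. So $[t,x]$ is not $k$-maximal.

If $q=1$ in $k$, then $\cN_t$ is the nilpotent cone of $Z_t^\circ$, and a generic element of $\fn_t$ is regular in it. So every $\bp(t)$ is open. Every $k$-maximal parameter is of this form. \qed

\section{\bf When the Satake Parameter Suffices}

We now prove Theorem \ref{T:bij}. Each orbit $Wt$ contains a maximal element, and so is a Satake parameter.

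\subsection{\bf Sufficiency}
If $m=1$, each $\cN_t$ is irreducible, and Theorem \ref{T:main} applies. So let $m>1$ and assume (b). An adjoint normal subgroup is a direct factor, and the preorder $\preceq$ is compatible with products of root data. There are thus two cases.
\vskip 5pt

\underline{Case 1:} $m$ divides none of the degrees $d_i$ of $W$. The operator $\Sigma=\sum_wT_w$ satisfies $(T_\alpha-q)\Sigma=0$. By Lemma \ref{L:DL}, it maps $\cA$ into $\cA^W$. Also
\[ \Sigma(1)=\prod_i\frac{q^{d_i}-1}{q-1}\neq0. \]
Suppose that $X_t$ and $X_{t'}$ are irreducible and non-isomorphic, with $t'\in Wt$. Then $\Exp(t)$ and $\Exp(t')$ are disjoint, so $1=f+f'$ with $f\in J_t$ and $f'\in J_{t'}$. The invariant functions $\Sigma f$ and $\Sigma f'$ both vanish on $Wt$, a contradiction.
\vskip 5pt

\underline{Case 2:} $\dG=\PGL_m$. Every prime is good, so we count open orbits. If $\cN_t=\fg_t$, there is only one. Otherwise, the eigenvalues of $\dot t$ are $1,\dot q,\dots,\dot q^{m-1}$ up to a scalar. Then $\cN_t$ is the union of the coordinate hyperplanes of $\fg_t\cong\C^m$. The group $Z_t$ permutes them cyclically, so there is again one open orbit.

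\subsection{\bf Necessity}
Let $1<m<\infty$, and suppose that some almost simple factor, not isomorphic to $\PGL_m$, has a degree divisible by $m$. Open parameters are $k$-maximal for every $\ell$. So it suffices to find $t$ such that $Z_t$ is not transitive on the irreducible components of $\cN_t$.

Choose a minimal subdiagram of that factor having a degree divisible by $m$. It is connected. Let $r$ be its rank, and $M\subset\dG$ its Levi subgroup. Choose $t$ with $t(\beta)=q$ for the simple roots $\beta$ of $M$. We may multiply $t$ by a general $k$-point of the connected center of $M$. This arranges that $t(\beta)\notin q^\Z$ for all roots $\beta$ outside $M$, and that the stabiliser of $t$ in $W$ lies in the Weyl group of $M$. Then $Z_t\subset M$ and $\fg_t\subset{\rm Lie}\,M$.
\vskip 5pt

\underline{Case 1:} $M$ has type $A$. By minimality, the type is $A_{m-1}$. Then $\cN_t$ is a union of $m$ hyperplanes, and $Z_t$ is transitive on them if and only if the $m$-cycle $c$ fixes $t$. The map $y\mapsto t(cy-y)$ comes from a faithful character of the weight lattice of $A_{m-1}$ modulo its root lattice. So we are done unless the derived group of $M$ is adjoint.

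Suppose that it is. By hypothesis, the subdiagram is then not the whole factor, so some simple root $\gamma$ is adjacent to it. This root restricts to $-b\,\omega_j$, where $\omega_j$ is a fundamental weight of $A_{m-1}$ and $1\le b\le3$. Adjointness forces $m\mid bj$, so $b>1$. Then $j$ is an end node, so $m\mid b$. Since $b=3$ occurs only in $G_2$, where $m=2$, we get $m=b=2$. Now replace the subdiagram by $\{\gamma\}$. The former simple root pairs to $-1$ with $\gamma^\vee$, so the new derived group is $\SL_2$, and we are done.
\vskip 5pt

\underline{Case 2:} $M$ does not have type $A$. Let $b$ be the number of its positive roots whose height is divisible by $m$. The tables of degrees and minimality show that either $m$ is the Coxeter number of $M$ and $b=0$, or we are in one of the following cases.
\[ \begin{array}{c|ccccccc}
M & G_2&F_4&E_6&E_7&E_8&E_8&E_8\\ \hline
m&3&8&9&14&24&20&15\\
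b&1&1&1&1&1&2&4
\end{array} \]
In every case, $m$ divides exactly one degree $d_i$, and none of the $d_i-1$. Moreover, $m$ is a regular number \cite[\S 5]{Sp}: some Weyl group element has a regular eigenvector with eigenvalue $\dot q$.

Let $\fm$ be the derived Lie algebra of $M$, and $\fm_j$ the $\dot q^j$-eigenspace of $\Ad(\dot t)$ on it. Thus $\fm_1=\fg_t$. Let $M_0$ be the image of $Z_t^\circ$ in $M_{\rm ad}$. Decomposing $\fm$ under a principal $\mathfrak{sl}_2$ gives
\[ \dim\fm_1-\dim\fm_0=\#\{i:m\mid d_i\}-\#\{i:m\mid d_i-1\}=1. \]
In particular $\cN_t\ne\fm_1$. Let $f$ be the basic invariant of $\fm$ whose degree is divisible by $m$. The other basic invariants vanish on $\fm_1$ and on the regular eigenvector. So $\cN_t=\{f=0\}$.

Each $x\in\fm_1$ with $f(x)\neq0$ has the same invariants as a nonzero multiple of the regular eigenvector. It is therefore regular semisimple, and $(M\cdot x)\cap\fm_1$ is the whole hypersurface $\{f=f(x)\}$. By \S\ref{SS:orbits}, the orbit $M_0\cdot x$ has codimension one in $\fm_1$. So $M_0\times\C^\times$ acts transitively on $\fm_1\smallsetminus\cN_t$, with finite stabilisers.

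The characters of $M_0\times\C^\times$ trivial on a stabiliser give invertible functions on $\fm_1\smallsetminus\cN_t$. Modulo constants, the invertible functions form a free abelian group whose rank is the number of components of $\cN_t$. So this number is at least
\[ 1+\dim Z(M_0)\ \ge\ 1+r-b. \]
The group $Z_t$ permutes the components through the component group of a semisimple centraliser in $M_{\rm ad}$. That group has order at most $|\pi_1(M_{\rm ad})|$ \cite[II.4.4]{SS}. In every case $1+r-b>|\pi_1(M_{\rm ad})|$, so the action is not transitive. \qed

\section{\bf Examples}

\subsection{\bf Kazhdan-Patterson and metaplectic covers}
For a Kazhdan-Patterson cover of $\GL_r$, the derived group of $\dG$ is $\SL_r$. So the Satake parameter determines the representation if and only if $m=1$ or $m>r$. For $\Mp_{2r}$, one has $\dG=\Sp_{2r}$. The condition is then that $m=1$, or that $m$ divides none of $2,4,\dots,2r$.

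\subsection{\bf The Coxeter case}
Let $\dG$ be almost simple and simply-connected of rank $r$, and let $m$ be its Coxeter number. Then $\ell>m$, so $\ell$ is good. Take $t(\beta)=q$ for all simple $\beta$. Then $Z_t=\dT$, and $\cN_t$ is the union of the $r+1$ coordinate hyperplanes indexed by the affine Dynkin diagram. So exactly $r+1$ representations have Satake parameter $Wt$.

\subsection{\bf The case $G_2$ with $\ell=3$}
We prove Theorem \ref{T:main}(iii). Here $\dot q=-1$. Let $t$ be $1$ on the short simple root and $-1$ on the long one. Then
\[ Z_t=(\SL_2\times\SL_2)/\{\pm1\},\qquad \fg_t={\rm Sym}^3\C^2\otimes\C^2. \]
Write the weights of $\fg_t$ as $(i,\pm1)$, with $i\in\{\pm1,\pm3\}$. The variety $\cB^t$ has three components, each isomorphic to $\mathbb P^1\times\mathbb P^1$. At their base points, the nilradical meets $\fg_t$ in the weights
\begin{align*}
C_0&:\ (3,1),\ (1,1),\ (-1,1),\ (-3,1);\\
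C_1&:\ (3,1),\ (1,1),\ (-1,1),\ (3,-1);\\
C_2&:\ (3,1),\ (1,1),\ (3,-1),\ (1,-1).
\end{align*}

A generic element of $\fn_t$ is $x=f\otimes v$, where $f$ is a binary cubic with distinct roots and $v$ is a highest weight vector. Its orbit has dimension $5$. The variety $\cB^t_x$ meets $C_0$ in a projective line and misses $C_2$. It meets $C_1$ in three points, indexed by the roots of $f$.

The stabiliser of $f$ in $\SL_2$ permutes these roots cyclically. So only the projective line is visible when $\ell=3$. Hence $E[t,x]=\{t\}$, and $[t,x]=\bp(t)$ is $k$-maximal.

However, $t_{C_1}$ is $-1$ on both simple roots. So $\cN_{C_1}$ contains a regular nilpotent element, whose $Z_t$-orbit has dimension $6$. Since $x\in\cN_{C_1}$, the parameter $[t,x]$ is not open. \qed

\section{\bf Questions}

\begin{itemize}
\item[(a)] (Bad primes) Theorem \ref{T:main}(i) covers the exceptional groups at $\ell=3$ and $E_8$ at $\ell=5$, but we have not tabulated their non-open $k$-maximal parameters. What is the list?
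\vskip 5pt

\item[(b)] (Non-split groups) Does the theorem extend to covers of unramified groups, with Frobenius acting on $\dG$ as in \cite{W}?
\vskip 5pt

\item[(c)] (Lifting) For $\GL_r(F)$, every irreducible unramified $\overline{\mathbb F}_\ell$-representation lifts to characteristic zero \cite{MS}. Which of the $\pi[t,x]$ lift in general?
\end{itemize}

\end{document}
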